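# The Bernstein–von Mises theorem for Gibbs-type priors: necessary and sufficient conditions on the prior and on the function class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franssen and van der Vaart proved a bias-corrected Bernstein–von Mises theorem for the Pitman–Yor prior, under sufficient conditions on the indexing class of functions. We determine exactly which Gibbs-type priors of positive type $\sigma$ satisfy their conclusion for every true distribution. The probability of a new species, after $k$ species in $n$ observations, must be $\sigma k/n+o(n^{-1/2})$ uniformly in $k$. We verify this under growth conditions with optimal exponents. For all these priors we give necessary and sufficient conditions on the function class, which are new also for the Pitman–Yor prior. Finally, we show that every Gibbs-type posterior is asymptotically Gaussian given its missing mass.

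## 1. Introduction and results

### Setting

Let $G$ be an atomless probability measure on a standard Borel space. Consider a random discrete probability measure $P$ whose atoms have i.i.d. locations with law $G$, independent of their weights. It is of *Gibbs type* $\sigma<1$ if a sample of size $n$ from $P$ induces any given partition with block sizes $n_1,\dots,n_k$ with probability
$$V_{n,k}\prod_{j=1}^k(1-\sigma)_{n_j-1}.$$
Here $(a)_j$ is the rising factorial, $V_{1,1}=1$, and
$$V_{n,k}=(n-\sigma k)V_{n+1,k}+V_{n+1,k+1}.\tag{1}$$
We assume $V_{n,k}>0$ for $1\le k\le n$, which is automatic if $\sigma>0$. The predictive probability of a new species is
$$r_{n,k}=V_{n+1,k+1}/V_{n,k}.$$

For $0<\sigma<1$, let $f_\sigma$ be the stable density with Laplace transform $e^{-s^\sigma}$. By Gnedin and Pitman [7] and Pitman [13], the priors of type $\sigma$ correspond to probability measures $\gamma$ on $(0,\infty)$ through
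$$V_{n,k}=\frac{\sigma^k}{\Gamma(n-\sigma k)}\int_0^\infty\!\!\int_0^1 t^{-\sigma k}(1-r)^{n-\sigma k-1}f_\sigma(rt)\,dr\,\frac{\gamma(dt)}{f_\sigma(t)}.\tag{2}$$
If $\gamma(dt)=h(t)f_\sigma(t)dt$, then $h\propto t^{-M}$ gives the Pitman–Yor prior $\mathrm{PY}(\sigma,M,G)$, with $r_{n,k}=(M+\sigma k)/(M+n)$. The choice $h\propto e^{-bt}$ gives the normalized generalized gamma prior.

The data $X_1,X_2,\dots$ are i.i.d. from $P_0=(1-\lambda)P_0^d+\lambda P_0^c$, with $P_0^d$ discrete and $P_0^c$ atomless. The first $n$ observations have empirical measure $\mathbb P_n$ and take $K_n$ distinct values $\tilde X_j$, with multiplicities $N_j$. Let $\tilde{\mathbb P}_n$ be uniform on these values. For a posterior draw $P$, put
$$\mathbb B_n=\sqrt n\Big(P-\mathbb P_n-\frac{\sigma K_n}{n}(G-\tilde{\mathbb P}_n)\Big),\qquad H=\frac{(1-\lambda)P_0^d+(1-\sigma)\lambda P_0^c}{1-\sigma\lambda}.$$
For $0<\sigma<1$, put
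$$\mathbb B=\sqrt{1-\sigma\lambda}\,\mathbb G_H+\sqrt{\sigma(1-\sigma)\lambda}\,\mathbb G_G+\sqrt{\sigma\lambda(1-\sigma\lambda)}\,Z_0\,(G-H).$$
The Brownian bridges $\mathbb G_H,\mathbb G_G$ and the standard normal variable $Z_0$ are independent. Terms with coefficient zero are omitted.

Throughout, $\mathcal F$ is a countable class of measurable functions whose envelope $F=\sup_{f\in\mathcal F}|f|$ satisfies $(P_0+G)F<\infty$. Pointwise measurable classes reduce to this case by dominated convergence. The norm of $\ell^\infty(\mathcal F)$ is $\|\cdot\|$, and $d$ is the bounded Lipschitz distance, taken over cylinder-measurable test functions.

We say that **BvM holds over $\mathcal F$**, in probability or almost surely, if $\mathbb B$ has a tight version in $\ell^\infty(\mathcal F)$ and the $d$-distance between its law and the posterior law of $\mathbb B_n$ tends to zero in that (outer) sense.

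### Previous results

The Dirichlet case is due to Lo [12]. James [8] treated the Pitman–Yor prior with atomless $P_0$.

Franssen and van der Vaart [5, Theorem 1] proved BvM for the Pitman–Yor prior and every $P_0$. Their five-term limit equals $\mathbb B$, by the variance decomposition of the mixture $H$. They assume that $\mathcal F$ is $P_0$-Donsker and that the $\mathrm{PY}(\sigma,\sigma,G)$ process satisfies the central limit theorem in $\ell^\infty(\mathcal F)$. Their convergence is almost sure if also $P_0F^2<\infty$. Zhang and Hu [15] subsequently treated the normalized generalized gamma prior.

For general Gibbs-type priors, there are consistency results [3], posterior representations [9], and expansions of $r_{n,k}$ in the regime $k\asymp n^\sigma$ generated by the prior itself [1]. We know of no Bernstein–von Mises theorem for the general class. Nor do we know of a characterization of the admissible function classes for any prior of positive type.

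### New results

**Theorem 1 (which priors).** For a Gibbs-type prior with $0<\sigma<1$, the following are equivalent.

(a) As $n\to\infty$,
$$\max_{1\le k\le n}\Big|r_{n,k}-\frac{\sigma k}{n}\Big|=o(n^{-1/2}).\tag{U}$$

(b) For every $P_0$, BvM holds almost surely over every finite $\mathcal F\subset L^2(P_0+G)$.

(c) For every $P_0$ and every measurable set $A$, BvM holds in probability over $\{1_A\}$.

No regularity of $\gamma$ is assumed here. For the next theorem, let $\kappa_n=\lceil \mathbb E K_n\rceil$ and
$$\Omega(j)=\mathbb E\Big\|\sum_{i\le j}E_i(\delta_{Y_i}-G)\Big\|,$$
where the $E_i$ are standard exponential, $Y_i\sim G$, and all are independent.

**Theorem 2 (which function classes).** Let $0<\sigma<1$ and assume (U).

(a) If $\lambda>0$, BvM holds in probability over $\mathcal F$ if and only if $\mathcal F$ is both $P_0$-Donsker and $G$-Donsker.

(b) If $\lambda=0$, BvM holds in probability if $\mathcal F$ is $P_0$-Donsker and $\Omega(\kappa_n)=o(\sqrt n)$. The first condition is necessary. The second is necessary when $GF^2<\infty$.

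(c) Under the sufficient conditions of (a) or (b), BvM holds almost surely if and only if $P_0F^2<\infty$.

For $0<\sigma<1$ this contains the theorem of [5], as we check at the end of Section 5. It also reaches classes that [5] excludes, as in the following corollary.

**Corollary (total variation).** Let $0<\sigma<1$, assume (U), and let $P_0$ be discrete with masses $\pi_j$. Let $\mathcal F$ consist of the indicators of a countable generating algebra, so that $\|\cdot\|$ gives the total variation distance. Then BvM holds if and only if $\sum_j\sqrt{\pi_j}<\infty$. In that case $\sqrt n(P-\mathbb P_n)\rightsquigarrow\mathbb G_{P_0}$ almost surely, with no bias correction.

**Theorem 3 (explicit conditions).** Let $0<\sigma<1$ and $\gamma(dt)=h(t)f_\sigma(t)dt$, with $h$ positive and $C^1$. Put $D(t)=th'(t)/h(t)$. Then (U) holds if

1. $D(t)=o\big(t^{-\sigma/(2-2\sigma)}\big)$ as $t\to0$, and
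2. either $\sigma\le 1/2$, or $D(t)=o\big(t^{\sigma/(2\sigma-1)}\big)$ as $t\to\infty$.

Neither $o$ can be replaced by $O$.

The Pitman–Yor prior ($D=-M$) and the normalized generalized gamma prior ($D=-bt$) satisfy both conditions.

The last theorem needs no condition on the prior. Write
$$\alpha=1-\sigma,\qquad m=n-\sigma K_n,\qquad H_n=\frac1m\sum_j(N_j-\sigma)\delta_{\tilde X_j}.$$
Note that $m\asymp n$. Let $R=1-P\{X_1,\dots,X_n\}$ be the *missing mass*, and set
$$\Delta_n=\sqrt m\,\big(P-(1-R)H_n-RG\big),\qquad \mathbb W_r=(1-r)\mathbb G_H+\sqrt{\alpha r(1-r)}\,\mathbb G_G .$$

**Theorem 4 (all Gibbs-type priors).** Let $\sigma<1$, and let $\mathcal F$ be $P_0$-Donsker and $G$-Donsker. With the bridges independent of $R$,
$$\sup\Big|\mathbb E\big[\varphi(R,\Delta_n)-\varphi(R,\mathbb W_R)\,\big|\,X_1,\dots,X_n\big]\Big|\to0$$
in probability, and almost surely if $P_0F^2<\infty$. The supremum is over all priors of type $\sigma$ with base measure $G$, and all measurable $\varphi:[0,1]\times\ell^\infty(\mathcal F)\to[0,1]$ that are 1-Lipschitz in the second argument.

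Below, $c$ and $C$ denote positive constants that may change from line to line.

## 2. The posterior

In Sections 2 and 3, $\sigma<1$ is arbitrary. Fix data with $K_n=k$. As in [5], we use the standard version of a species sampling posterior:
$$P=\sum_{j\le k}p_j\delta_{\tilde X_j}+\sum_{i\ge1}w_i\delta_{Y_i},\qquad R=\sum_iw_i<1.$$
Here $(p,w)$ has the law of the block frequencies of the prior's exchangeable partition of $\mathbb N$, given its restriction to $\{1,\dots,n\}$. The sequence $w$ is ranked, and the $Y_i$ are i.i.d. from $G$, independent of $(p,w)$.

For positive integers $b=(b_1,\dots,b_l)$, let $s_b(w)=\sum w_{i_1}^{b_1}\cdots w_{i_l}^{b_l}$, summed over distinct indices, with $s_\emptyset=1$. Write $|b|=\sum_ub_u$ and $v_{a,l}=V_{n+a,k+l}/V_{n,k}$. The representation in the next lemma is known (see [9]). We prove it together with the moment formula that we need.

**Lemma 5.** We have $p=(1-R)W$, where $W\sim\mathrm{Dir}(N_1-\sigma,\dots,N_k-\sigma)$ is independent of $w$. For integers $a\ge0$,
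$$\mathbb E\big[(1-R)^as_b(w)\big]=(m)_a\,v_{a+|b|,l}\prod_{u\le l}(\alpha)_{b_u-1}.\tag{3}$$
The law of $w$ depends on the data only through $(n,k)$. The law of $R$ at $(n+j,k)$ is its law at $(n,k)$ reweighted by $(1-R)^j$.

*Proof.* Let $a_1+\dots+a_k=a$. Then $\mathbb E[s_b(w)\prod_jp_j^{a_j}]$ is the conditional probability of one specified extension of the partition. It therefore equals
$$v_{a+|b|,l}\prod_j(N_j-\sigma)_{a_j}\prod_u(\alpha)_{b_u-1}.$$
Summing with multinomial coefficients gives (3). Comparing the two formulas shows that these mixed moments equal those of $((1-R)W,w)$, with $W$ an independent Dirichlet vector.

The $s_b$ span the algebra generated by the power sums of $w$, which are bounded and determine $w$. So these moments determine the joint law. Finally, (3) gives
$$\mathbb E_{n+j,k}(1-R)^a=\mathbb E_{n,k}(1-R)^{a+j}\big/\,\mathbb E_{n,k}(1-R)^j,$$
which proves the last assertion. ∎

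The next lemma shows that the missing mass essentially determines $\sum w_i^2$, whatever the prior.

**Lemma 6.** We have $\mathbb ER=r_{n,k}$. For integers $b\ge1$ and for $m\ge1$,
$$\mathbb E\sum_iw_i^b\le\frac{(\alpha)_{b-1}\,r_{n,k}}{m^{b-1}},\qquad \mathbb E\Big(m\sum_iw_i^2-\alpha R(1-R)\Big)^2\le\frac{C}{m},\tag{4}$$
where $C$ depends only on $\sigma$.

*Proof.* By (3), $\mathbb E\sum w_i^b=(\alpha)_{b-1}v_{b,1}$ and $(m)_{b-1}v_{b,1}=\mathbb E[R(1-R)^{b-1}]$. This gives the first two claims.

Let $A=\sum w_i^2$ and $B=R(1-R)$. By (3),
$$\begin{aligned}\mathbb EA^2&=(\alpha)_3v_{4,1}+\alpha^2v_{4,2},\\ \mathbb EAB&=m\big[(\alpha)_2v_{4,1}+\alpha v_{4,2}\big],\\ \mathbb EB^2&=(m)_2\big[\alpha v_{4,1}+v_{4,2}\big].\end{aligned}$$
Hence
$$\mathbb E(mA-\alpha B)^2=\alpha^2m\,v_{4,2}+\big(\alpha(\alpha+2)m^2+\alpha^3m\big)v_{4,1}.$$
Finally, (3) gives $(m)_2v_{4,2}\le1$ and $(m)_3v_{4,1}\le1$. ∎

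With $S=\sum_jW_j\delta_{\tilde X_j}$ and $Z=\sqrt n(R-\sigma k/n)$, we have the exact decompositions
$$\Delta_n=(1-R)\sqrt m\,(S-H_n)+\sqrt m\sum_iw_i(\delta_{Y_i}-G),\tag{5}$$
$$\mathbb B_n=\sqrt{n/m}\;\Delta_n+Z\,(G-H_n).\tag{6}$$

## 3. Proof of Theorem 4

We use the following facts from [14]. Suppose $\mathcal F$ is $Q$-Donsker and $U_i$ are i.i.d. from $Q$. Let
$$\mathcal F_\delta=\{f-f':f,f'\in\mathcal F,\ \mathrm{Var}_Q(f-f')<\delta^2\}.$$
Then $\mathcal F$ is totally bounded in the standard deviation semimetric, and
$$\lim_{\delta\to0}\limsup_{n}\mathbb E\Big\|n^{-1/2}\sum_{i\le n}\eta_i(\delta_{U_i}-Q)\Big\|_{\mathcal F_\delta}=0.\tag{7}$$
This holds for $\eta_i\equiv1$ and for independent i.i.d. centred gamma multipliers (Lemmas 2.3.11 and 2.9.1). In the second case, if $QF^2<\infty$, it also holds almost surely with the expectation taken over $\eta$ only (Corollary 2.9.9). Marginal convergence and asymptotic equicontinuity together give convergence in $d$.

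**Lemma 7.** Almost surely, $K_n/n\to\lambda$. If $\mathcal F$ is $P_0$-Donsker, then $\|H_n-H\|\to0$ almost surely, and $\sqrt m(S-H_n)\rightsquigarrow\mathbb G_H$ given the data, in probability. The last convergence is almost sure if $P_0F^2<\infty$.

*Proof.* We follow the argument of [5]. Let $A_0$ be the set of atoms of $P_0$. Observations outside $A_0$ are almost surely distinct. For $g\in L^1(P_0)$ and finite $A_1\subset A_0$,
$$\frac1n\sum_{j:\tilde X_j\in A_0}|g(\tilde X_j)|\le\frac1n\sum_{x\in A_1}|g(x)|+\mathbb P_n|g|1_{A_0\setminus A_1}.$$
So the left side tends to zero almost surely. This gives $K_n/n\to\lambda$ and $H_ng\to Hg$.

A Donsker class $\mathcal F$ is Glivenko–Cantelli. So is $\mathcal F1_{A_0}$, by Scheffé's lemma, and hence so is $\mathcal F1_{A_0^c}$. The display with $g=F$ now gives $\|H_n-H\|\to0$.

Let $c_i=\alpha$ if $X_i$ is the first occurrence of its value, and $c_i=1$ otherwise. With independent $\xi_i\sim\mathrm{Gamma}(c_i)$ and $\bar\xi=\sum_{i\le n}\xi_i$, we can write
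$$S=\frac1{\bar\xi}\sum_{i\le n}\xi_i\delta_{X_i},\qquad \sqrt m(S-H_n)=\frac m{\bar\xi}\cdot\frac1{\sqrt m}\sum_{i\le n}(\xi_i-c_i)(\delta_{X_i}-H_n).\tag{8}$$
Here $\bar\xi/m\to1$ in probability. For $f\in L^2(P_0)$, almost surely $\mathrm{Var}_{H_n}f\to\mathrm{Var}_Hf$ and $\max_{i\le n}|f(X_i)|=o(\sqrt n)$. Lindeberg's theorem gives marginal convergence.

For equicontinuity we may replace $H_n$ by $P_0$ in the last sum, since $\|H_n-P_0\|_{\mathcal F_\delta}\le C\delta+o(1)$. Adding independent centred gamma variables raises all shapes to $\max(1,\alpha)$. By Jensen's inequality, this can only increase the conditional expected seminorm. Now (7) applies. ∎

**Lemma 8.** Let $\mathcal F$ be $G$-Donsker. Let $a=a^{(n)}$ be deterministic, nonnegative, summable sequences with $\max_ia_i\to0$ and
$$J(a):=\int_0^\infty\#\{i:a_i>t\}^{1/2}\,dt=O(1).$$
Then $d\big(\sum_ia_i(\delta_{Y_i}-G),\,\|a\|_2\mathbb G_G\big)\to0$.

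*Proof.* Since $\|a\|_2\le J(a)$, we may assume that $\|a\|_2$ converges. Lindeberg's theorem gives marginal convergence. Given $\varepsilon>0$, (7) provides $\delta$ and $C_\varepsilon$ such that
$$\mathbb E\Big\|\sum_{i\le j}(\delta_{Y_i}-G)\Big\|_{\mathcal F_\delta}\le\varepsilon\sqrt j+C_\varepsilon\quad\text{for all } j.$$
As in the proof of the usual multiplier inequality, write $a_i=\int_0^\infty1\{a_i>t\}dt$. This gives
$$\mathbb E\Big\|\sum_ia_i(\delta_{Y_i}-G)\Big\|_{\mathcal F_\delta}\le\varepsilon J(a)+C_\varepsilon\max_ia_i,$$
which proves asymptotic equicontinuity. ∎

*Proof of Theorem 4.* Condition on $w$. The two terms of (5) are then independent. By Lemma 7, the first can be replaced by $(1-R)\mathbb G_H$, with a vanishing error bound that depends on neither $w$ nor the prior.

For the second term, put $a=\sqrt m\,w$ and $\chi=m^2\sum w_i^3$. Since $\#\{i:w_i>t\}\le\min(t^{-1},t^{-3}\sum w_i^3)$,
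$$J(a)\le4\chi^{1/4},\qquad \max_ia_i\le m^{-1/6}\chi^{1/3}.$$
By (4), $\mathbb E\chi\le(\alpha)_2$. Lemma 8 applies uniformly on $\{\chi\le L\}$ for each fixed $L$. So the second term can be replaced by $\|a\|_2\mathbb G_G$, with an expected error that vanishes uniformly over priors and data. Finally, (4) gives
$$\mathbb E\big|\|a\|_2-\sqrt{\alpha R(1-R)}\big|\le Cm^{-1/4},$$
and $\mathbb E\|\mathbb G_G\|<\infty$. ∎

## 4. Proof of Theorem 1

From now on $0<\sigma<1$. Let $\mu_{n,k}$ be the law of $Z$ at $(n,k)$, and let $\nu_\lambda=N(0,\sigma\lambda(1-\sigma\lambda))$. The mean of $\mu_{n,k}$ is
$$e_{n,k}=\sqrt n\,(r_{n,k}-\sigma k/n).$$
Thus (U) says that $\max_k|e_{n,k}|\to0$.

### 4.1 Sufficiency of (U)

**Lemma 9.** If (U) holds and $k=k_n$ satisfies $k/n\to\lambda$, then $\mu_{n,k}\to\nu_\lambda$ weakly.

*Proof.* Put $\Lambda=(1-R)/(1-\sigma k/n)$. By (1) and (3), uniformly for $j\le C\sqrt n$,
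$$\mathbb E\Lambda^j=\prod_{i=0}^{j-1}\frac{1-r_{n+i,k}}{1-\sigma k/n}=\prod_{i=0}^{j-1}\Big(1+\frac{\sigma ki}{mn}+o(n^{-1/2})\Big)=\exp\Big(\frac{vj^2}{2n}+o(1)\Big),$$
where $v=\sigma\lambda/(1-\sigma\lambda)$.

Let $U=\sqrt n\log\Lambda$. Convexity of $s\mapsto\log\mathbb Ee^{sU}$ extends this from the grid $s=j/\sqrt n$, so $\mathbb Ee^{sU}\to e^{vs^2/2}$ for all $s>0$. The laws of $U$ reweighted by $e^U$ therefore have moment generating functions converging near zero, and they converge weakly to $N(v,v)$. Undoing the reweighting against compactly supported test functions gives $U\rightsquigarrow N(0,v)$. Finally, $Z=-(1-\sigma\lambda)U+o_P(1)$. ∎

Assume (U), and let $\mathcal F$ be Donsker for $P_0$ and $G$. By Lemma 9, almost surely $Z\rightsquigarrow\nu_\lambda$ and $R\to\sigma\lambda$ under the posterior. Given the data, $Z$ is a function of $R$. Theorem 4 therefore gives joint convergence of $(Z,\Delta_n)$ to an independent pair whose second component is $\mathbb W_{\sigma\lambda}$. By (6), BvM holds in probability, and almost surely if $P_0F^2<\infty$.

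This proves (a)⇒(b), and also sufficiency in Theorem 2(a). The implication (b)⇒(c) is trivial.

### 4.2 Two properties of the weights

Define
$$M_{n,k}=\frac{V_{n+1,k+1}}{V_{n+1,k}}-\sigma k.$$
For the Pitman–Yor prior this is the constant $M$. By (1), $V_{n,k}=(n+M_{n,k})V_{n+1,k}$, and so
$$r_{n,k}=\frac{\sigma k+M_{n,k}}{n+M_{n,k}},\qquad \sqrt n\,e_{n,k}=(1-r_{n,k})M_{n,k}.\tag{9}$$

**Lemma 10.** The probability $r_{n,k}$ is nondecreasing in $k$, and
$$M_{n,k}=(1-r_{n+1,k})M_{n+1,k}+r_{n+1,k}M_{n+1,k+1}.\tag{10}$$

*Proof.* Write (2) as $V_{n+1,k}=\sigma^kI_k/\Gamma(m+1)$, where $m=n-\sigma k$. The integral $I_k$ is log-convex in $k$, by Cauchy–Schwarz. Moreover,
$$\frac{r_{n,k}}{1-r_{n,k}}=\sigma\,\frac{I_{k+1}}{I_k}\,\frac{\Gamma(m)}{\Gamma(m+1-\sigma)}.$$
The first ratio on the right is nondecreasing in $k$. So is the second, by log-convexity of $\Gamma$.

For (10), subtract the two identities
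$$\sigma k+M_{n,k}=r_{n+1,k}(n+1+M_{n+1,k+1}),$$
$$\sigma k+M_{n+1,k}=r_{n+1,k}(n+1+M_{n+1,k}).$$
The first follows from $V_{n+1,k+1}=(n+1+M_{n+1,k+1})V_{n+2,k+1}$, and the second is (9). ∎

In particular,
$$e_{n,k'}\ge e_{n,k}-(k'-k)/\sqrt n\qquad(k\le k'\le n).\tag{11}$$

### 4.3 Necessity of (U)

Assume (c). Throughout, $j=\lfloor\sqrt n\rfloor$.

**Step 1: for every $P_0\ne G$, $d(\mu_{n,K_n},\nu_\lambda)\to0$ in probability.**

We have $H\ne G$, because $H$ has atoms if $\lambda<1$ and equals $P_0$ if $\lambda=1$. Choose an indicator $f$ with $Hf\ne Gf$. From any subsequence, extract one along which BvM for $f$ holds almost surely, and fix the data.

By Theorem 4, $\Delta_nf$ is tight. So $Z$ is tight by (6), and $R\to\sigma\lambda$. By Theorem 4 again, any weak limit $Z_\infty$ of $Z$ satisfies
$$\mathbb Bf\overset{d}{=}(1-\sigma\lambda)^{-1/2}\,\mathbb W_{\sigma\lambda}f+Z_\infty(G-H)f,$$
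with independent summands. Dividing characteristic functions gives $Z_\infty\sim\nu_\lambda$.

**Step 2: from laws to means.** *Suppose that along a subsequence $k=k_n\le n-j$, $\mu_{n,k}\to\nu_\lambda$, and the laws $\mu_{n\pm j,k}$ are tight. Then $e_{n,k}\to0$.*

For some $C$, the event $\{|R-\sigma k/n|\le C/\sqrt n\}$ has probability at least $1/2$ at both $(n+j,k)$ and $(n-j,k)$. On this event $\Lambda^{\pm j}$ is bounded by a constant $C'$. By Lemma 5, the laws at $(n\pm j,k)$ are the law at $(n,k)$ reweighted by $\Lambda^{\pm j}$. Hence $\mathbb E_{n,k}\Lambda^{\pm j}\le2C'$. Since
$$\Lambda^j+\Lambda^{-j}\ge\Big(1+\frac{|Z|}{\sqrt n}\Big)^j\ge\binom j2\frac{Z^2}{n},$$
the second moments of $Z$ are bounded, and the means converge.

**Step 3: $e_{n,k_n}\to0$ whenever $k_n=o(n)$.**

Suppose that $|e_{n,k}|\ge4\delta>0$ along a subsequence with $k=o(n)$. If $e_{n,k}>0$, put $\ell_n=k+2\delta\sqrt n$. Otherwise $k\ge4\delta\sqrt n$, and we put $\ell_n=k-2\delta\sqrt n$. In both cases $2\delta\sqrt n\le\ell_n=o(n)$, and (11) gives
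$$|e_{n,k'}|\ge\delta\quad\text{whenever }|k'-\ell_n|\le\delta\sqrt n.\tag{12}$$

We build a discrete $P_0$ from a further subsequence $n_i$. Its $i$th block consists of $n_i^3$ equal atoms of total mass $q_i=\ell_{n_i}/n_i$. One extra atom carries the remaining mass. Let $A_i$ count the extra atom and the atoms in blocks before the $i$th. Choose $n_i$ to grow so fast that:

- $\sum_iq_i\le1/2$ and $n_i\sum_{l>i}q_l\to0$;
- $A_i=o(\sqrt{n_i})$;
- all these $A_i$ atoms occur among the first $n_i/2$ observations with probability tending to one.

Let $n=n_i$ and $n'\in\{n-j,n,n+j\}$. Ties within block $i$ have probability $O(1/n)$. So the law of $K_{n'}$ is within $o(1)$ in total variation of $A_i+\mathrm{Bin}(n',q_i)$.

By unimodality, a unit shift changes a binomial law in total variation by its largest point mass, which here is $O((nq_i)^{-1/2})$. The three binomial laws are therefore within $O(jq_i/\sqrt{nq_i})=O(\sqrt{q_i})=o(1)$ of each other. Also $K_n=\ell_n+o_P(\sqrt n)$.

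Step 1 now yields $k'=\ell_n+o(\sqrt n)$ for which all three laws $\mu_{n',k'}$ tend to $\nu_0$. Step 2 then contradicts (12).

**Step 4: $e_{n,\lfloor\lambda n\rfloor}\to0$ for each fixed $\lambda\in(0,1)$.**

Take $P_0=(1-\lambda)\delta_x+\lambda G$. Up to an exponentially small probability, $K_{n'}$ is $1+\mathrm{Bin}(n',\lambda)$. By the local limit theorem, each $k$ with $|k-\lambda n|\le\sqrt n$ has probability at least $c/\sqrt n$, for each $n'\in\{n-j,n,n+j\}$.

By Step 1, for all but $o(\sqrt n)$ of these $k$, the three laws $\mu_{n',k}$ are uniformly within $o(1)$ of $\nu_\lambda$. There are such values on both sides of $\lambda n$, at distance $o(\sqrt n)$. Apply Step 2 to them and use (11).

**Step 5: filling the gaps between these rays.**

Step 1 with an atomless $P_0\ne G$ gives $r_{n,n}\to\sigma$. Together with Step 4 and monotonicity in $k$, this gives $\max_k|r_{n,k}-\sigma k/n|\to0$. By (9) and Step 4,
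$$\max_k|M_{n,k}|=o(n),\qquad M_{n,\lfloor\lambda_0n\rfloor}=o(\sqrt n)\quad\text{for each }\lambda_0\in(0,1).\tag{13}$$

Now let $k/n\to\lambda\in(0,1]$ along a subsequence, and put $\lambda_0=\lambda/2$. Start a Markov chain at $L_n=k$. From time $N$ to $N+1$, it moves up by one with probability $r_{N+1,L_N}$ and otherwise stays. By (10), $M_{N,L_N}$ is a martingale.

Let $\tau$ be the first $N\ge n$ with $L_N=\lfloor\lambda_0N\rfloor$. For large $n$, the chain starts above this lattice path and cannot cross it without meeting it. Before $\tau$, the ratio $x_N=L_N/N$ thus exceeds $\lambda_0$. Its increment has conditional mean
$$\frac{r_{N+1,L_N}-x_N}{N+1}\le-\frac{\alpha\lambda_0}{2(N+1)}$$
and conditional variance at most $(N+1)^{-2}$.

Choose an integer $B$ so that, for large $n$, these upper bounds on the mean sum to at most $-2$ over $n\le N<Bn$. Since $0\le x_N\le1$, on $\{\tau>Bn\}$ the martingale part of $x_{\tau\wedge Bn}-x_n$ is at least $1$. Chebyshev's inequality gives $\Pr(\tau>Bn)\le1/n$. By optional stopping and (13),
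$$|M_{n,k}|\le\max_{n\le N\le Bn}|M_{N,\lfloor\lambda_0N\rfloor}|+\frac1n\max_l|M_{Bn,l}|=o(\sqrt n).$$
So $e_{n,k}\to0$ by (9). Every sequence $(n,k_n)$ has a subsequence covered by Step 3 or Step 5, which proves (U). ∎

## 5. Proof of Theorem 2

Let $Y_i'$ be an independent copy of the sequence $Y_i$. We use the contraction principle [11, Theorem 4.4]: for independent symmetric random vectors $U_i$, constants $|c_i|\le1$ and a seminorm $\rho$,
$$\Pr\Big(\rho\big(\textstyle\sum c_iU_i\big)>x\Big)\le2\Pr\Big(\rho\big(\textstyle\sum U_i\big)>x\Big).\tag{14}$$
A sequence of processes is asymptotically tight if and only if its marginals are tight and, for all $\varepsilon,\eta>0$, some finite partition of $\mathcal F$ satisfies $\limsup\Pr(\mathrm{osc}>\varepsilon)<\eta$ [14, Theorem 1.5.6]. Here $\mathrm{osc}$ is the largest oscillation within a cell.

### 5.1 Necessity of the Donsker and envelope conditions

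We argue by symmetrization, in the spirit of the converse bootstrap theorem of Giné and Zinn [6].

**Lemma 11.** Let $U_i,U_i'$ be i.i.d. from $Q$, with $QF<\infty$. Let $(a_{n,i})_i$ be random summable sequences, independent of these variables. Suppose that, for some $c\in(0,1)$,
$$p:=\liminf_n\Pr\big(\#\{i:|a_{n,i}|\ge c/\sqrt n\}\ge cn\big)>0.$$
If $A_n=\sum_ia_{n,i}(\delta_{U_i}-\delta_{U_i'})$ is asymptotically tight, then $\mathcal F$ is $Q$-Donsker.

*Proof.* Let $N=\lceil cn\rceil$, which runs through all positive integers. Let $\mathbb U_N,\mathbb U_N'$ be the empirical processes of the two samples. Conditioning on the coefficients and applying (14) gives
$$(p-o(1))\Pr\big(\rho(\mathbb U_N-\mathbb U_N')>x\big)\le2\Pr\big(\rho(A_n)>c^{3/2}x\big).$$
So $\mathbb U_N-\mathbb U_N'$ is asymptotically tight. By the converse to the scalar central limit theorem, $\mathcal F\subset L^2(Q)$.

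Take a partition for $\varepsilon$ and $\eta<1/4$. If $g$ is the difference of two functions in one cell, the central limit theorem forces $2\mathrm{Var}_Qg\le\varepsilon^2$. Hence $\Pr(|\mathbb U_N'g|\le\varepsilon)\ge1/2$. Conditioning on $\mathbb U_N$ gives
$$\Pr(\mathrm{osc}\,\mathbb U_N>2\varepsilon)\le2\Pr\big(\mathrm{osc}(\mathbb U_N-\mathbb U_N')>\varepsilon\big).$$
Thus $\mathbb U_N$ is asymptotically tight. ∎

Assume (U) and BvM in probability. Then $\mathbb B_n$ is asymptotically tight unconditionally. So is the difference of any two coupled copies of it.

*The $P_0$-Donsker property.* In (8), write $\xi_i=\zeta_i+\zeta_i'$ with independent gamma summands. The $\zeta_i$ are i.i.d. of shape $\alpha$ and independent of the data, and $\zeta_i'$ has shape $c_i-\alpha\ge0$. Swapping $\zeta_{2i-1}$ with $\zeta_{2i}$ for all $i\le n/2$ preserves both the posterior law and $\bar\xi$. The two resulting copies of $\mathbb B_n$ differ by
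$$\frac{n(1-R)}{\bar\xi}\cdot\frac1{\sqrt n}\sum_{i\le n/2}(\zeta_{2i-1}-\zeta_{2i})(\delta_{X_{2i-1}}-\delta_{X_{2i}}).\tag{15}$$
The first factor tends to $1$ in probability, by Lemma 9. Lemma 11 shows that $\mathcal F$ is $P_0$-Donsker.

*The envelope condition.* If BvM holds almost surely, then for almost all data the norm of (15) is bounded in conditional probability. By (14), so is the norm of the last term of its normalized sum. Hence $\|\delta_{X_{2i-1}}-\delta_{X_{2i}}\|=O(\sqrt i)$ almost surely. The second Borel–Cantelli lemma gives $\mathbb E\|\delta_{X_1}-\delta_{X_2}\|^2<\infty$. Fixing $X_2$ by Fubini's theorem, we get $P_0F^2<\infty$.

*The $G$-Donsker property when $\lambda>0$.* Resampling the $Y_i$ shows that
$$\mathbb D_n=\sqrt n\sum_iw_i(\delta_{Y_i}-\delta_{Y_i'})$$
is asymptotically tight. By (4) and Lemma 9, $n\sum w_i^2\to\alpha\sigma\lambda=:3c_0$ in probability. Also $n^2\sum w_i^3\le C$ with probability at least $1/2$.

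The weights below $c_0/n$ contribute at most $c_0/n$ to $\sum w_i^2$. Let $N$ count the other weights. By Hölder's inequality, with probability at least $1/2-o(1)$,
$$c_0/n\le N^{1/3}(C/n^2)^{2/3}.$$
On this event $N\ge c_0^3n/C^2$, so Lemma 11 applies. This completes (a).

### 5.2 Sufficiency when $\lambda=0$

Define
$$\psi(a)=\mathbb E\Big\|\sum_ia_i(\delta_{Y_i}-\delta_{Y_i'})\Big\|.$$
This is a continuous seminorm on $\ell^1$, invariant under permutations and sign changes. It is therefore monotone under weak majorization. We also have
$$\Omega(j)\le\mathbb E\psi(E_1,\dots,E_j)\le2\Omega(j).$$
The function $\Omega$ is nondecreasing and subadditive, and $\Omega(j)\le2jGF$.

We claim that, for $L=\lceil m\,r_{n,k}\rceil$,
$$\mathbb E\psi(mw)\le C\,\Omega(L).\tag{16}$$
Put $a=mw$ and $\Theta=L^{-1}\sum_i(e^{a_i/2}-1)$. By (4), $\mathbb E\sum_ia_i^u\le(u-1)!\,L$ for every integer $u\ge1$. Thus $\mathbb E\Theta\le1$. Jensen's inequality gives
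$$\sum_{i\le j}a_i\le2j\log(1+L\Theta/j).$$
The right side is at most $2j(\Theta+\log(L/j))$ for $j\le L$, and at most $2L\Theta$ for all $j$.

The expected decreasing order statistics of $E_1,\dots,E_L$ are $b_i=\sum_{l=i}^L1/l$. For $j\le L$,
$$\sum_{i\le j}b_i=j\Big(1+\sum_{l=j+1}^L\frac1l\Big)\ge cj\big(1+\log(L/j)\big).$$
So $a$ is weakly majorized by $C(1+\Theta)b$. By convexity, $\psi(b)\le\mathbb E\psi(E_1,\dots,E_L)\le2\Omega(L)$. This proves (16).

For discrete $P_0$, $K_n/\kappa_n\to1$ almost surely [10, Theorem 8]. By (U), $L\le K_n+o(\sqrt n)$. Hence almost surely, for large $n$,
$$\Omega(L)\le2\Omega(\kappa_n)+o(\sqrt n)=o(\sqrt n).$$
By (16) and Jensen's inequality, the second term of (5) tends to zero in conditional mean norm. Lemma 9 gives $Z\to0$ and $R\to0$. Lemma 7 and (6) now give BvM in probability, and almost surely if $P_0F^2<\infty$. Together with Sections 4.1 and 5.1, this also completes (c).

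### 5.3 Necessity of the condition on $\Omega$

Assume $\lambda=0$, $GF^2<\infty$, and BvM in probability. Suppose $\Omega(\kappa_n)\ge\delta\sqrt n$ along a subsequence. Pass to a further subsequence along which BvM holds almost surely, and fix the data. Then $k\sim\kappa_n$, and $c\sqrt n\le k=o(n)$ because $\Omega(j)\le2jGF$.

The process $\mathbb D_n$ is asymptotically tight, and its marginal variances vanish by (4). So $\|\mathbb D_n\|\to0$ in probability.

Draw $n$ further observations from $P$. Let $B$ of them fall outside the observed species, and let these represent $L'\le B$ new species. By (4) and $m\ge\alpha n$,
$$\mathbb EL'=\sum_{i=0}^{n-1}\mathbb E\sum_lw_l(1-w_l)^i\ge r_{n,k}\sum_{i=0}^{n-1}\Big(1-\frac{i\alpha}m\Big)\ge\frac{nr_{n,k}}2.$$
By Lemma 9 and (U), $nR/(\sigma k)$ tends to $1$ in probability and its mean tends to $1$. It therefore converges in $L^1$. So does $B/(\sigma k)$, since $B$ is $\mathrm{Bin}(n,R)$ given $R$. With $\ell=\lceil\sigma k/4\rceil$,
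$$\mathbb EL'\le\sigma k/4+\sigma k\Pr(L'\ge\ell)+\mathbb E|B-\sigma k|.$$
Hence $\Pr(L'\ge\ell)\ge1/4-o(1)$.

Apply Lemma 5 to the partition of all $2n$ observations. The weights of the new species have the form $(1-R')\xi_i/\bar\xi$. Here $R'\le R$, the $\xi_i$ are conditionally independent gamma variables of shape at least $\alpha$, and $\bar\xi$ is gamma of shape at most $2n$. With probability tending to one, $R'\le1/2$ and $\bar\xi\le3n$.

So there are i.i.d. $\mathrm{Gamma}(\alpha)$ variables $\zeta_1,\dots,\zeta_\ell$ such that, on an event of probability at least $1/5$, some $\ell$ of the weights $w_i$ dominate $\zeta_1/(6n),\dots,\zeta_\ell/(6n)$. (On $\{L'<\ell\}$, draw the $\zeta_i$ afresh.) All this is independent of the locations. Relabel the locations accordingly and put
$$U=n^{-1/2}\Big\|\sum_{i\le\ell}\zeta_i(\delta_{Y_i}-\delta_{Y_i'})\Big\|.$$
By (14) and $\|\mathbb D_n\|\to0$, we get $\liminf\Pr(U\le\varepsilon)\ge1/5$ for every $\varepsilon>0$. The Efron–Stein inequality gives $\mathrm{Var}\,U\le C\ell\,GF^2/n\to0$. Hence $\mathbb EU\to0$.

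A sum of $\lceil1/\alpha\rceil$ independent $\mathrm{Gamma}(\alpha)$ variables stochastically dominates a standard exponential. So
$$\Omega(\ell)\le\lceil1/\alpha\rceil\sqrt n\,\mathbb EU=o(\sqrt n).$$
By subadditivity $\Omega(\kappa_n)\le C\Omega(\ell)$, a contradiction. ∎

*Proof of the Corollary.* By the Borisov–Durst theorem [4, Section 7.3], the class of all sets is Donsker for a discrete $P_0$ if and only if $\sum\sqrt{\pi_j}<\infty$. The same holds for $\mathcal F$, which induces the same norm on signed measures. When the sum is finite, dominated convergence gives
$$\mathbb EK_n/\sqrt n\le\sum_j\min(n^{-1/2},\sqrt n\,\pi_j)\to0.$$
So $\Omega(\kappa_n)\le2\kappa_n=o(\sqrt n)$, and the bias term vanishes almost surely. Apply Theorem 2. ∎

*Comparison with [5].* Suppose that i.i.d. $\mathrm{PY}(\sigma,\sigma,G)$ processes satisfy the central limit theorem over $\mathcal F$. Resample their atom locations and apply Lemma 11, counting the largest atom of each process. This shows that $\mathcal F$ is $G$-Donsker. The integral representation used in Lemma 8 then gives $\Omega(j)=O(\sqrt j)$, and $\kappa_n=o(n)$ when $\lambda=0$. So the hypotheses of [5] imply ours. The class in the Corollary is never $G$-Donsker, so it is not covered by [5].

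## 6. Proof of Theorem 3

Put $\beta=\sigma/(1-\sigma)$. We use three standard facts about the stable law [2, 13]:
$$\int_0^\infty v^{-a}f_\sigma(v)\,dv=\frac{\Gamma(a/\sigma)}{\sigma\Gamma(a)}\quad(a>0),\qquad f_\sigma(t)\ge ct^{-1-\sigma}\quad(t\ge1),$$
$$\Phi(t):=\int_0^tf_\sigma\le\inf_{s>0}e^{st-s^\sigma}=e^{-ct^{-\beta}}.$$

Let $Q$ be the law of a pair $(R,T)$ with density proportional to $t^{-\sigma k}(1-r)^{m-1}f_\sigma(rt)$, where $m=n-\sigma k$. Under $Q$, $R\sim\mathrm{Beta}(\sigma k,m)$ is independent of $RT$, whose density is proportional to $v^{-\sigma k}f_\sigma(v)$. By (1) and (2),
$$r_{n,k}=\mathbb E_Q[Rh(T)]\big/\mathbb E_Qh(T).$$
Put $t_0=nk^{-1/\sigma}$. For $m\ge1$, the $Q$-density of $T$ satisfies
$$q(t)=\frac{\sigma\Gamma(n)\,t^{-\sigma k}}{\Gamma(k)\Gamma(m)}\int_0^1(1-r)^{m-1}f_\sigma(rt)\,dr\le ke^k\Big(\frac{t_0}t\Big)^{\sigma k}\frac{\Phi(t)}t.\tag{17}$$
Here we used $\Gamma(n)/\Gamma(m)\le n^{\sigma k}$ and $k!\ge(k/e)^k$.

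### Sufficiency

Since $r_{n,k}$ is nonnegative and nondecreasing in $k$, it suffices to prove (U) uniformly over $k\ge\varepsilon\sqrt n$, for each fixed $\varepsilon>0$. For a large constant $A$, let
$$I=\big[n^{-1/\beta}/A,\ A\max(t_0,1)\big].$$
We have $t_0\le\varepsilon^{-1/\sigma}n^{(2\sigma-1)/(2\sigma)}$. Conditions 1 and 2 and their integrated forms therefore give numbers $b_n$, independent of $k$, such that
$$\sup_I\big(|D|+|\log h|\big)\le b_n=o(\sqrt n).$$

*To the right of $I$.* If $A^\sigma\ge e^2$, then (17) gives
$$q(t)/f_\sigma(t)\le Ck\,t^\sigma\big(e(t_0/t)^\sigma\big)^k\le C_An^2e^{-k}.$$
For the second inequality, note that the middle expression is nonincreasing in $t$ and that $t_0\le n$. Also $\int(1+h)f_\sigma=2$.

*To the left of $I$.* Write $t=n^{-1/\beta}/a$ with $a\ge A$. Condition 1 gives $1+h(t)\le\exp(t^{-\beta/2})$ for large $n$. Since $(en/k)^k\le e^n$, (17) gives
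$$t\,q(t)(1+h(t))\le n e^na^n\exp\big(-cna^\beta+\sqrt n\,a^{\beta/2}\big)\le e^{-n}/a,$$
provided $A$ is large.

Integrating the two bounds, we get $\mathbb E_Q[1+h(T);\,T\notin I]\le e^{-k/2}$ for large $n$.

Let $\tilde h$ be the continuous function that equals $h$ on $I$ and is constant on each side of $I$. Then
$$\mathbb E_Q\tilde h(T)\ge e^{-b_n},\qquad \mathbb E_Q|h(T)-\tilde h(T)|\le e^{b_n-k/2}.$$
Replacing $h$ by $\tilde h$ thus changes $r_{n,k}$ by at most $2e^{2b_n-k/2}=o(n^{-1/2})$.

Under $Q$ reweighted by $\tilde h(T)$, the conditional density of $R$ given $RT=v$ is proportional to $r^{\sigma k-1}(1-r)^{m-1}\tilde h(v/r)$. The function $r^{b_n}\tilde h(v/r)$ is nondecreasing in $r$, and $r^{-b_n}\tilde h(v/r)$ is nonincreasing. By likelihood ratio ordering, the conditional law lies stochastically between $\mathrm{Beta}(\sigma k-b_n,m)$ and $\mathrm{Beta}(\sigma k+b_n,m)$. Its mean is therefore $\sigma k/n+O(b_n/n)$, which proves (U).

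### Sharpness

Let $V^0$ denote the weights for $h\equiv1$, for which $r_{n,k}=\sigma k/n$. Then
$$\mathbb E_Qh(T)=\frac{V_{n,k}}{V^0_{n,k}}=\prod_{i=1}^{k-1}\frac{r_{i,i}}{\sigma}\prod_{i=k}^{n-1}\frac{1-r_{i,k}}{1-\sigma k/i}.$$
So (U) implies
$$\log\mathbb E_Qh(T)=o(\sqrt n)\quad\text{uniformly in }k.\tag{18}$$
By the independence of $R$ and $RT$, for $|p|\le\sigma k/2$,
$$\mathbb E_Q(T/t_0)^{-p}=\frac{\Gamma(k+p/\sigma)}{\Gamma(k)k^{p/\sigma}}\cdot\frac{\Gamma(n)n^p}{\Gamma(n+p)}\le e^{C(p^2+|p|)/k}.$$
Markov's inequality with $p=\pm\eta k$, for small $\eta$, gives $Q(|\log(T/t_0)|>1)\le Ce^{-ck}$.

Consider the following two cases:

- $h(t)\propto\exp(-t^{-\sigma/(2-2\sigma)})$, with $k=n$;
- $\sigma>1/2$ and $h(t)\propto\exp(-t^{\sigma/(2\sigma-1)})$, with $k=\lceil\sqrt n\rceil$.

In each case $h$ is bounded, and $h\le Ce^{-c\sqrt n}$ on $[t_0/e,et_0]$. So $\mathbb E_Qh(T)\le Ce^{-c\sqrt n}$, which violates (18). Each example satisfies one of the two conditions as stated, and the other with $O$ in place of $o$. By Theorem 1, BvM fails for some $P_0$ under each of these priors. ∎

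## References

1. J. Arbel and S. Favaro. Approximating predictive probabilities of Gibbs-type priors. arXiv:1707.08053.
2. N. H. Bingham, C. M. Goldie and J. L. Teugels. *Regular Variation*. Cambridge University Press, 1987.
3. P. De Blasi, A. Lijoi and I. Prünster. An asymptotic analysis of a class of discrete nonparametric priors. *Statist. Sinica* 23 (2013).
4. R. M. Dudley. *Uniform Central Limit Theorems*. Cambridge University Press, 1999.
5. S. E. M. P. Franssen and A. W. van der Vaart. Bernstein–von Mises theorem for the Pitman–Yor process of nonnegative type. *Electron. J. Stat.* 16 (2022). arXiv:2102.06059.
6. E. Giné and J. Zinn. Bootstrapping general empirical measures. *Ann. Probab.* 18 (1990).
7. A. Gnedin and J. Pitman. Exchangeable Gibbs partitions and Stirling triangles. *J. Math. Sci.* 138 (2006).
8. L. F. James. Large sample asymptotics for the two-parameter Poisson–Dirichlet process. *IMS Collections* 3 (2008). arXiv:0708.4294.
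9. L. F. James. Posterior distributions of Gibbs-type priors. arXiv:2308.14254.
10. S. Karlin. Central limit theorems for certain infinite urn schemes. *J. Math. Mech.* 17 (1967).
11. M. Ledoux and M. Talagrand. *Probability in Banach Spaces*. Springer, 1991.
12. A. Y. Lo. Weak convergence for Dirichlet processes. *Sankhyā A* 45 (1983).
13. J. Pitman. Poisson–Kingman partitions. In *Statistics and Science: A Festschrift for Terry Speed*. IMS, 2003.
14. A. W. van der Vaart and J. A. Wellner. *Weak Convergence and Empirical Processes*. Springer, 1996.
15. J. Zhang and Y. Hu. Large sample asymptotic analysis for normalized random measures with independent increments. arXiv:2207.03032.
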